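# Cramér-type moderate deviation and the Gaussian range for triangle counts in random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the normal approximation extends into the upper tail of the number of triangles in a uniformly random $d$-regular graph on $n$ vertices, $d<n/2$. For every degree we prove a Cramér-type theorem: the relative error at $z$ standard deviations is $O((1+z)/\sqrt d)$ for $z\le c\sqrt d$, and this range is best possible in general. When $d$ exceeds every power of $\log n$, we show that the logarithm of the upper tail is Gaussian for $z\ll(d\log(n/d))^{3/4}$ and is not Gaussian above this scale. We also find its order for all $z=o(d^{3/2})$. The proof estimates the regression errors of an exchangeable pair under exponential tilting.

## 1. Introduction

Let $G$ be uniformly distributed on the simple $d$-regular graphs with vertex set $[n]$, where $dn$ is even, and let $A$ be its adjacency matrix. This paper concerns the tails of the number of triangles,
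$$T=\tfrac16\operatorname{tr}A^3 .$$
For fixed $d$, Bollobás (1980) and Wormald (1981) showed that $T$ is asymptotically Poisson. For $d\to\infty$, asymptotic normality was proved by McKay, Wormald and Wysocka (2004) when $d=o(n^{1/5})$, by Gao and Wormald (2008) when $d=o(n^{2/7})$, and by Gao (2020) when $d=O(n^{1/2})$. In response to a question of McKay (2010), Sah and Sawhney (2022) proved it when $\min(d,n-d)\ge n/\log n$. The probability that a subgraph count in a sparse regular graph exceeds its mean by a constant factor was studied by Bhattacharya and Dembo (2021), Gunby (2020) and Basak and Karmakar (2026).

The central limit theorems describe deviations of order $d^{3/2}$, and the large deviation theorems describe deviations of order $d^3$. To our knowledge, the tail between these scales has remained undetermined. For the uniform graph with a given number of edges, the corresponding problem was treated by Goldschmidt, Griffiths and Scott (2020), Neeman, Radin and Sadun (2023) and Alvarado, de Oliveira and Griffiths (2025). Their arguments use edge exposure or concentration for independent edges, and do not transfer directly when all degrees are fixed.

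For a standardized variable $W$ there are two natural questions. A Cramér-type moderate deviation theorem asks for the range of $z$ in which
$$\frac{\mathbb P(W>z)}{1-\Phi(z)}\to1 ,$$
where $\Phi$ is the standard normal distribution function. A moderate deviation principle asks for the larger range in which $\log\mathbb P(W>z)\sim-z^2/2$. Our aim is to answer both questions for $T$.

We use the method of Stein (1972), which Chen, Fang and Shao (2013) and Zhang (2023) developed for relative errors. Our starting point is the work of Liu, Shao and Xu (2026) on double index permutation statistics. They bound the regression errors of an exchangeable pair under the weight $e^{tW}$, using local rearrangements that change this weight very little, and obtain a differential inequality for the moment generating function. Following Chatterjee (2007) and Zhang (2023), they also replace $W-W'$ by an antisymmetric variable with a simpler regression.

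Both ideas are used here. If two vertices of $G$ redistribute their neighbours at random, then $T$ becomes a double index permutation statistic. Its increments are too large for a theorem on bounded pairs, so we use their conditional cumulant generating function instead. An antisymmetric variable then controls the large eigenvalues of $A$, which are responsible for the end of the Gaussian range.

The redistribution is the Curveball trade (Carstens, Berger and Strona, 2018), which Cook (2017) used for regular digraphs. Johnson (2015) combined switchings with exchangeable pairs for Poisson approximation. Separating the large eigenvalues follows Neeman, Radin and Sadun (2023), and isolating a small dense set of edges is in the spirit of Harel, Mousset and Samotij (2022).

Section 2 states the main theorems and Section 3 gives two applications. Section 4 derives the theorems from four lemmas. The applications and the lemmas are proved in Section 5.

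## 2. Main results

Throughout, $1\le d\le(n-1)/2$, and
$$p=\frac d{n-1},\qquad q=1-p,\qquad \nu=dq,\qquad \ell=\log\frac1p .$$
Let $a$ be the matrix with $a_{uv}=A_{uv}-p$ for $u\ne v$ and $a_{uu}=0$. Put
$$\mu=\frac{ndp(d-3+2p)}6,\qquad \sigma^2=\frac{\nu^3}6,\qquad Y=T-\mu,\qquad W=\frac Y\sigma .$$

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. The matrix $a_S$ agrees with $a$ on $S\times S$ and vanishes elsewhere. The neighbourhood of $u$ is $N(u)$, and $N[u]=N(u)\cup\{u\}$. The letters $c,C$ denote positive absolute constants that may change from line to line.

**Proposition 2.1.** *For every $d$-regular graph,*
$$a\mathbf 1=0,\qquad (a^2)_{uu}=\nu,\qquad \sum_v|a_{uv}|=2\nu,\qquad Y=\tfrac16\operatorname{tr}a^3 .$$

In particular $\sqrt\nu\le\|a\|\le2\nu$. Taking the complement of $G$ changes $a$ into $-a$. Hence degrees above $(n-1)/2$ are covered by exchanging the two tails.

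Our first theorem imposes no further relation between $d$ and $n$.

**Theorem 2.1.** *For $0\le z\le c\sqrt d$,*
$$\left|\frac{\mathbb P(W>z)}{1-\Phi(z)}-1\right|\le\frac{C(1+z)}{\sqrt d}.$$
*The same bound holds for $-W$.*

**Remark 1.** The relative error tends to zero for $z=o(\sqrt d)$, and no normalization enlarges this range in general. Indeed, for fixed $d$ the limit of $T$ is Poisson with mean $\vartheta=(d-1)^3/6$. As $\vartheta\to\infty$, the Poisson tail ratio at $z=\tau\vartheta^{1/6}$ tends to $e^{\tau^3/6}$. A change of centering and scale only adds linear and quadratic terms in $\tau$ to this exponent. The same obstruction therefore holds for $T$ when $d\to\infty$ slowly enough.

For the second theorem let $n\to\infty$, with $d=d(n)$ satisfying
$$\log d/\log\log n\to\infty. \tag{2.1}$$

**Theorem 2.2.** *Assume (2.1), and let $z=z(n)\to\infty$ with $z=o(d^{3/2})$.*

*(i) If $z=o((d\ell)^{3/4})$, then*
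$$\log\mathbb P(W>z)\sim\log\mathbb P(W<-z)\sim-z^2/2 .$$

*(ii) In all cases,*
$$-\log\mathbb P(W>z)\asymp\min\{z^2,\ z^{2/3}d\,\ell\}.$$
*In particular, $-\log\mathbb P(W>z)=o(z^2)$ when $z/(d\ell)^{3/4}\to\infty$.*

**Remark 2.** Theorem 2.2 locates the end of the Gaussian upper tail, including the logarithmic factor, for both sparse and dense graphs. The second term in the minimum is the cost of planting a clique. We do not determine the constant in that regime, or the point at which the lower tail stops being Gaussian.

## 3. Applications

### 3.1. Regular graphs weighted by triangles

A standard way to model clustering at fixed degrees is the Gibbs measure
$$\mathbb P_\beta(\cdot)=\mathbb E[e^{\beta T};\,\cdot\,]\big/\mathbb Ee^{\beta T}.$$
We write $\mathbb E_\beta$ for the corresponding expectation.

**Theorem 3.1.** *If $d\ge C$ and $|\beta|\le c/d$, then*
$$\log\mathbb Ee^{\beta T}=\beta\mu+\tfrac12\beta^2\sigma^2+O(|\beta|d),\qquad
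\sup_z\big|\mathbb P_\beta(W-\beta\sigma\le z)-\Phi(z)\big|\le Cd^{-1/2}.$$

### 3.2. The second eigenvalue

Let $\lambda_*$ be the norm of $A$ on the orthogonal complement of $\mathbf 1$. The following bounds have matching exponents, up to constants, when $d\asymp n$.

**Theorem 3.2.** *Assume (2.1), and let $2d^{3/5}\le t=o(d)$. For large $n$,*
$$e^{-Ct^2\ell}\le\mathbb P(\lambda_*\ge t)\le e^{-ct^2}.$$

## 4. Proof of main results

Subsection 4.1 constructs the exchangeable pair, and Subsection 4.2 states a general criterion for relative errors. The main theorems are proved in Subsections 4.3 and 4.4, and the criterion in Subsection 4.5. Theorem 2.1 is trivial for bounded $d$, so from now on $d$ exceeds a large absolute constant.

### 4.1. A decomposition of the triangle count

*Proof of Proposition 2.1.* The first three identities follow from regularity. Expanding $\operatorname{tr}a^3$ over triples of distinct vertices gives
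$$\operatorname{tr}a^3=6T-3pnd(d-1)+3p^2nd(n-2)-p^3n(n-1)(n-2)=6(T-\mu).\qquad\square$$

Choose an ordered pair $(u,u')$ of distinct vertices uniformly and independently of $G$. Put
$$S_+=N(u)\setminus N[u'],\quad S_-=N(u')\setminus N[u],\quad S=S_+\cup S_-,\quad b=\mathbf 1_{S_+}-\mathbf 1_{S_-}.$$
The sets $S_\pm$ have a common size $h=h_{uu'}\le d$. Match them uniformly at random. Write the pairs as $\{v_k,w_k\}$, with $v_k<w_k$ and $v_1<\dots<v_h$, and set $\varepsilon_k=b_{v_k}$.

Let $\mathcal F$ be generated by $u,u'$, the unordered pairs, and all entries of $A$ except those between $\{u,u'\}$ and $S$. Each sign vector gives a $d$-regular graph, which produces this matching with probability $1/h!$. Thus, given $\mathcal F$, the $\varepsilon_k$ are independent uniform signs. Resampling them defines an exchangeable pair $(G,G')$. We call this operation a *trade* between $u$ and $u'$.

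Up to an $\mathcal F$-measurable term, $T$ is the number of edges inside $S_+$ or inside $S_-$. Consequently $T=\mathbb E[T\mid\mathcal F]+Q$, where
$$Q=\sum_{k<l}J_{kl}\varepsilon_k\varepsilon_l=\tfrac14b^{\top}ab+\tfrac12\sum_ka_{v_kw_k},\qquad
J_{kl}=\tfrac12(e_{v_k}-e_{w_k})^{\top}a\,(e_{v_l}-e_{w_l}). \tag{4.1}$$
Here $k\ne l$, and we set $J_{kk}=0$. Note that $|J_{kl}|\le1$ and $\|J\|\le2\|a_S\|$. Define
$$V=\tfrac12\|J\|_F^2,\qquad \Lambda(\omega)=\log\mathbb E[e^{\omega Q}\mid\mathcal F].$$
Conditioning on $\mathcal F$ gives the Stein identity
$$\mathbb E[Qe^{\omega Y}]=\mathbb E[\Lambda'(\omega)e^{\omega Y}]. \tag{4.2}$$

Finally, put $\lambda=\frac{3(n-4)}{n(n-1)}$ and $\kappa=\frac{(n-1)(q-p)^3}{2(n-4)}$. Define the regression errors $R_1,R_2$ by
$$\mathbb E[Q\mid G]=\lambda(Y+R_1),\qquad \mathbb E[V\mid G]=\lambda(\sigma^2+\kappa Y+R_2). \tag{4.3}$$

### 4.2. A general Cramér-type theorem

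The next criterion combines Cramér's change of measure with the characteristic function form of Stein's method (Tikhomirov, 1980).

**Theorem 4.1.** *Let $W$ be a bounded random variable and $M(\zeta)=\mathbb Ee^{\zeta W}$. Suppose that, for some $K,\tau\ge1$,*
$$|M'(\zeta)-\zeta M(\zeta)|\le\frac K\tau M(\operatorname{Re}\zeta)\qquad\text{whenever }|\operatorname{Re}\zeta|,|\operatorname{Im}\zeta|\le\tau. \tag{4.4}$$
*Then the following hold for $0\le z\le\tau$, with constants depending only on $K$.*

1. $\log M(z)=z^2/2+O(z/\tau)$.
2. *Under the measure with density $e^{zW}/M(z)$, the Kolmogorov distance between $W-z$ and $N(0,1)$ is $O(1/\tau)$.*
3. $\mathbb P(W>z)/(1-\Phi(z))=1+O((1+z)/\tau)$.

### 4.3. Proof of Theorem 2.1

We need two lemmas, which are proved in Section 5.

**Lemma 4.1.** *(a) For every $d$-regular graph,*
$$|R_1|\le Cd\|a\|,\qquad |R_2|\le C\|a\|(T+d^3)/d .$$
*(b) For $|\beta|\le c/d$,*
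$$\mathbb E_\beta|R_1|\le Cd,\qquad \mathbb E_\beta|R_2|\le Cd^2,\qquad
\mathbb E_\beta\big(|\operatorname{tr}J^3|+d^{-1}\operatorname{tr}J^4\big)\le Cpd^2 .$$

**Lemma 4.2.** *Let $J$ be any real symmetric matrix with zero diagonal. Define $Q=\frac12\varepsilon^\top J\varepsilon$, $V$ and $\Lambda$ from independent uniform signs as above.*

*(a) For complex $\omega$ with $|\omega|\,\|J\|_F\le c$, the function $\Lambda$ is analytic and*
$$\Lambda'(\omega)=\omega V+O\big(|\omega|^2|\operatorname{tr}J^3|+|\omega|^3\operatorname{tr}J^4\big).$$

*(b) For real $\beta$ with $|\beta|\,\|J\|\le\eta\le1/10$, we have $\Lambda'(\beta)=(1+O(\eta))\beta V$.*

Let $|\omega|\le c/d$ and $\beta=\operatorname{Re}\omega$. Since $\|J\|_F\le d$, we may insert Lemma 4.2(a) and (4.3) into (4.2). By Lemma 4.1(b) and $p\le C\lambda d$,
$$(1-\kappa\omega)\,\mathbb E[Ye^{\omega Y}]=\omega\sigma^2\,\mathbb Ee^{\omega Y}+O(d)\,\mathbb Ee^{\beta Y}.$$
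As $|\omega|^2\sigma^2\le Cd$, the factor $1-\kappa\omega$ can be removed without changing the error term. Divide by $\sigma\asymp d^{3/2}$ and put $\zeta=\sigma\omega$. This gives (4.4) with $\tau=c\sqrt d$ and an absolute $K$. Theorem 4.1, applied to $W$ and to $-W$, completes the proof. $\square$

### 4.4. Proof of Theorem 2.2

Here we assume (2.1) and take $n$ large. Every fixed power of $\ell$ or $\log n$ is then $d^{o(1)}$. The next two lemmas are proved in Section 5.

**Lemma 4.3.** *There is an absolute $c_1>0$ with the following property. For $d^{7/5}\le m\le d^2$ there is a set $\mathcal E$ of graphs with $\mathbb P(\mathcal E^c)\le e^{-2c_1m\ell}$. On $\mathcal E$ we have $\|a\|\le\sqrt{m\ell}$, and for $0<\delta<1$ and $|\beta|\le c\delta\ell/\sqrt m$,*
$$\mathbb E\big[\,|\Lambda'(\beta)-\beta V|\ \big|\ G\big]\le\delta|\beta|\,\mathbb E[V\mid G]+C\delta^{-1}\lambda m^{3/2}.$$
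*The last term may be omitted if $|\beta|\le c\delta/\sqrt{m\ell}$.*

**Lemma 4.4.** *Let $d^{3/5}\le k=o(d)$ be an integer. Then $G$ contains a $k$-clique with probability at least $p^{2k^2}/3$. If $k/d^{3/5}\to\infty$, then also $\mathbb P(Y\ge k^3/50)\ge p^{2k^2}/3$.*

**Step 1: a truncated generating function.** Steps 1 and 2 apply equally to $(-Y,-Q)$. For $L>0$ let
$$f=\exp(\beta\min(Y,L)),\qquad H(\beta)=\mathbb Ef .$$
Assume that
$$0\le\beta\le c\delta\ell/\sqrt m,\qquad \beta L\le c_1m\ell. \tag{4.5}$$
Then $\beta=o(1)$, and Theorem 2.1 gives $H\ge\mathbb P(Y>0)\ge1/3$.

Put $\varrho=\min(1,\sqrt{m\ell}/d)$ and $\Gamma=m^{3/2}$. If $\beta\le c\delta/\sqrt{m\ell}$, we may take instead the smaller value $\Gamma=d\sqrt{m\ell}$. On $\mathcal E$, Lemma 4.1(a) gives
$$|R_1|\le C\Gamma,\qquad \lambda^{-1}\mathbb E[V\mid G]=(1+O(\varrho))\sigma^2+O(|Y|).$$

The variables $Y,Q,\Lambda'(\beta),R_1,R_2$ are bounded by $n^C$. By (4.5), the event $\mathcal E^c$ therefore contributes at most $n^Ce^{-c_1m\ell}$ to their expectations against $f$. Also $\beta|Y|f\le\beta Yf+2$.

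Set $\mathcal D=\lambda^{-1}\mathbb E[(\Lambda'(\beta)-Q)f]$. From (4.3) and Lemma 4.3 we obtain
$$(1+O(\beta))\,\mathbb E[Yf]+\mathcal D=\big\{(1+O(\delta+\varrho))\beta\sigma^2+O(\Gamma/\delta)\big\}H. \tag{4.6}$$

Given $\mathcal F$, the ratio $f/e^{\beta Q}$ is a nonincreasing function of $Q$. It is therefore negatively correlated with $Q$ under the conditional law tilted by $e^{\beta Q}$. This gives $\mathcal D\ge0$. Since $H'\le\mathbb E[Yf]$, integrating (4.6) yields
$$\log H(\beta)\le(1+C(\delta+\varrho+\beta))\frac{\beta^2\sigma^2}2+\frac{C\beta\Gamma}\delta. \tag{4.7}$$

**Step 2: proof of (i).** By Theorem 2.1 we may assume $z\ge c\sqrt d$. Put $t=z\sigma$ and $L=10t$, and consider $0\le\beta\le9z/\sigma$. Passing to subsequences, we distinguish two cases.

- If $z\le d^{7/10}$, take $m=d^{3/2}$ and $\Gamma=d\sqrt{m\ell}$. Here $\beta\sqrt{m\ell}\to0$.
- If $z>d^{7/10}$, choose $m$ with $\max(z^2/\ell,d^{7/5})\ll m\ll t^{2/3}$, and take $\Gamma=m^{3/2}$. Such an $m$ exists because $z=o((d\ell)^{3/4})$.

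In both cases
$$\Gamma=o(t),\qquad z^2=o(m\ell),\qquad \beta\sqrt m/\ell\to0,\qquad \varrho\to0 .$$
Thus Step 1 applies with $\delta\to0$ sufficiently slowly. Taking $\beta=9z/\sigma$ in (4.7) and using Markov's inequality,
$$\mathbb P(Y>9t)\le\exp\big(-(81/2-o(1))z^2\big).$$

Now let $\beta\le2z/\sigma$. The conditional expectation of $(\Lambda'(\beta)-Q)f$ given $\mathcal F$ vanishes unless $Y>L$ for some choice of signs. If $G\in\mathcal E$, every choice of signs satisfies $|Q|\le d\|a\|=o(t)$. Hence both $\mathcal D$ and $\mathbb E[Yf]-H'$ are at most
$$n^Ce^{20z^2}\big(\mathbb P(\mathcal E^c)+\mathbb P(Y>9t)\big)=o(1).$$
Now (4.6) gives $H'/H=\beta\sigma^2+o(t)$ uniformly. Therefore
$$z^{-2}\log H(\tau z/\sigma)\to\tau^2/2\qquad(0<\tau<2).$$

We use the local Gärtner–Ellis theorem (Plachky and Steinebach, 1975) in the following form. If $s_n\to\infty$ and $s_n^{-1}\log\mathbb Ee^{\tau s_nZ_n}\to\tau^2/2$ for $0<\tau<2$, then $s_n^{-1}\log\mathbb P(Z_n>1)\to-1/2$. Taking $s_n=z^2$ and $Z_n=\min(Y,L)/t$ proves (i).

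**Step 3: proof of (ii).** By (i), it suffices to treat subsequences along which $z/(d\ell)^{3/4}$ is bounded away from zero. Again let $t=z\sigma$. Lemma 4.4 with $k=\lceil4t^{1/3}\rceil$ gives
$$\mathbb P(Y>t)\ge\exp(-Ct^{2/3}\ell).$$
For the upper bound, let $\eta$ be a small absolute constant and take
$$\delta=\tfrac12,\qquad L=t,\qquad m=\eta t^{2/3},\qquad \beta=\eta\min\{t/\sigma^2,\ m\ell/t\}.$$
Then (4.5) holds, and (4.7) gives $\log H(\beta)\le\beta t/2$. Thus
$$\mathbb P(Y>t)\le e^{-\beta t/2}\le\exp\big(-c\min\{z^2,t^{2/3}\ell\}\big).$$
Since $t^{2/3}\asymp z^{2/3}d$, this proves (ii). $\square$

### 4.5. Proof of Theorem 4.1

The first assertion follows by integrating (4.4) along the real axis.

Under the tilted measure, $W-z$ has characteristic function $\psi(\xi)=e^{-i\xi z}M(z+i\xi)/M(z)$. By (4.4), $\psi'(\xi)=-\xi\psi(\xi)+O(1/\tau)$ for $|\xi|\le\tau$. Hence
$$|\psi(\xi)-e^{-\xi^2/2}|\le\frac K\tau e^{-\xi^2/2}\int_0^{|\xi|}e^{s^2/2}\,ds\le\frac{CK}\tau\min\{|\xi|,|\xi|^{-1}\}.$$
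Esseen's smoothing inequality with cutoff $\tau$ gives the second assertion.

Finally, $\mathbb P(W>z)$ equals $M(z)e^{-z^2}$ times the tilted expectation of $e^{-z(W-z)}\mathbf 1\{W>z\}$. This function of $W-z$ has total variation at most $2$. Its expectation is therefore $e^{z^2/2}(1-\Phi(z))+O(1/\tau)$. The third assertion follows because $e^{z^2/2}(1-\Phi(z))\ge c/(1+z)$. $\square$

## 5. Proof of other results

We first record two standard estimates. A *switching* replaces edges $uv,xy$ by non-edges $ux,vy$. A given edge $uv$ can be removed by at least $nd-2d(d+1)$ switchings. A graph not containing $uv$ is produced by at most $d^2$ of them. Using only switchings with $xy\notin F$, one edge of $F$ at a time, we get
$$\mathbb P(F\subset G)\le(2p)^{|F|}\qquad\text{if }p\le1/100,\ |F|\le nd/8. \tag{5.1}$$

Let $U$ be a set of at most two vertices, and let $\mathcal G_U$ be generated by the edges meeting $U$. A switching changes $T$ by at most $2d$. Using switchings that avoid $U$, we get
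$$\mathbb P_\beta(vw\in G\mid\mathcal G_U)\le Cp\qquad\text{for }v,w\notin U,\ |\beta|\le c/d. \tag{5.2}$$
This bound is trivial when $p>1/100$.

We also use hypercontractivity. A multilinear polynomial $P$ of degree $j$ in independent signs and standard normal variables satisfies $\|P\|_{L^r}\le(r-1)^{j/2}\|P\|_{L^2}$ for $r\ge2$.

### 5.1. Proof of Theorems 3.1 and 3.2

Theorem 3.1 follows from Subsection 4.3 and the first two assertions of Theorem 4.1, applied to $\pm W$.

On $\mathbf 1^\perp$ we have $a=A+pI$, so $|\lambda_*-\|a\||\le p$. The upper bound in Theorem 3.2 follows from Lemma 5.1 below. A $k$-clique forces $\|a\|\ge q(k-1)$, so the lower bound follows from Lemma 4.4 with $k=\lceil3t\rceil$. $\square$

### 5.2. Proof of Lemma 4.1

**Step 1: identities.** For $v\ne w$ put $\gamma_{vw}=(a^2)_{vw}$ and $\hat\gamma_{vw}=\gamma_{vw}+a_{vw}^2$. Let $Z=\sum_{v\ne w}(\gamma_{vw}^2+\hat\gamma_{vw}^2)$. Since $2h_{vw}=\sum_{u\notin\{v,w\}}(a_{uv}-a_{uw})^2$, Proposition 2.1 gives
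$$h_{vw}=\nu-\hat\gamma_{vw},\qquad |\gamma_{vw}|\le\nu,\qquad \sum_{w\ne v}|\hat\gamma_{vw}|\le Cd^2,\qquad Z\le Cnd\|a\|^2. \tag{5.3}$$

Write $\sum'$ for summation over the ordered pairs $(u,u')$. Terms with $h=0$ are zero. For each pair let
$$r^\pm=a\mathbf 1_{S_\pm},\qquad K_\pm=\mathbf 1_{S_\pm}^\top r^\pm,\qquad K_0=\mathbf 1_{S_+}^\top r^-,\qquad F_0=\sum_{v\in S_+,\,w\in S_-}a_{vw}^2 .$$
By (4.1), $\mathbb E[Q\mid G,u,u']=b^\top ab/4+K_0/(2h)$. Exchanging the order of summation,
$$\sum\nolimits'b^\top ab=\sum_{v\ne w}a_{vw}\big(2(n-2)\gamma_{vw}-2a_{vw}^2\big)=2(n-2)\operatorname{tr}a^3+O(nd),$$
$$\sum\nolimits'K_0=\sum_{v\ne w}a_{vw}h_{vw}^2=-2\nu\operatorname{tr}a^3+O(nd^2+Z).$$
As $1/h=1/\nu+\hat\gamma_{uu'}/(h\nu)$, it follows that
$$n|R_1|\le C\Big(nd+\frac Zd+\frac1d\sum\nolimits'\frac{|K_0\hat\gamma_{uu'}|}h\Big). \tag{5.4}$$

Next let $\Theta=8\,\mathbb E[V\mid G,u,u']-\|a_S\|_F^2$. The partners of two distinct vertices of $S_+$ form a uniform ordered pair of distinct vertices of $S_-$. Expanding the squares $J_{kl}^2$ therefore gives, for $h\ge2$,
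$$\Theta=-\frac{2F_0}h-\frac4h\sum_{w\in S}r^+_wr^-_w+\frac{2}{h(h-1)}\Big(K_+K_-+K_0^2+F_0-\sum_{w\in S_+}(r^-_w)^2-\sum_{w\in S_-}(r^+_w)^2\Big). \tag{5.5}$$

For $v\ne w$, let $n_{11}$ and $n_{00}$ count the other vertices adjacent to both and to neither. Then
$$n_{11}=(n-1)p^2+\gamma_{vw}+O(p),\qquad n_{00}=(n-1)q^2+\gamma_{vw}+O(1).$$
The number of pairs $(u,u')$ with $v,w\in S$ is thus
$$N_{vw}=2h_{vw}^2+2n_{11}n_{00}=4\nu^2+2(n-1)(q-p)^2\gamma_{vw}+4\gamma_{vw}^2+O(d).$$
Now $a_{vw}^2=pq+(q-p)a_{vw}$ and $\sum_{w\ne v}\gamma_{vw}=-\nu$. Hence
$$\sum\nolimits'\|a_S\|_F^2=\sum_{v\ne w}a_{vw}^2N_{vw}=4n\nu^3+2(n-1)(q-p)^3\operatorname{tr}a^3+O(nd^2+Z),$$
and so
$$n|R_2|\le C\Big(nd^2+Z+\sum\nolimits'|\Theta|\Big). \tag{5.6}$$

**Step 2: part (a).** The bound on $R_1$ follows from (5.3), (5.4) and $|K_0|\le h\|a\|$.

Put $P=\sum_{v,w\in S}|a_{vw}|$. Since $N_{vw}\le2d^2+2n\,n_{11}$, we have $\sum'P\le Cn(T+d^3)$.

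A pair with $h<d/4$ has $\hat\gamma_{uu'}\ge d/4$. There are at most $CZ/d^2$ such pairs, and each has $|\Theta|\le Cd^2$. For the remaining pairs, use the bounds
$$|K_\pm|,|K_0|\le\min(P,h\|a\|),\qquad \sum_{w\in S}(r_w^\pm)^2\le hP$$
in (5.5). This gives
$$|\Theta|\le\frac{C\|a\|P}d+\frac Cd\sum_{w\in S}|r_w^+r_w^-| .$$

Fix $u$ and $w\in N(u)$. Then $r_w^-=(Ax)_{u'}$, where $x_v=a_{wv}\mathbf 1\{v\notin N[u]\}$. We have $|x|^2\le d$ and $\mathbf 1^\top x=-(a\mathbf 1_{N[u]})_w$. Thus
$$\sum_{u'}(r_w^-)^2\le Cd\|a\|^2+\frac{d^2}n(a\mathbf 1_{N[u]})_w^2 .$$
Summing over $w$ and $u$ gives $\sum'\sum_{w\in S_+}(r_w^-)^2\le Cnd^2\|a\|^2$. The same bound holds with the signs exchanged. By Cauchy–Schwarz,
$$\frac1d\sum\nolimits'\sum_{w\in S}|r_w^+r_w^-|\le Cn\|a\|\sqrt{d(T+d^3)}\le\frac{Cn\|a\|(T+d^3)}d .$$
With (5.6), this proves (a).

**Step 3: trades under the tilt.** Let $|\beta|\le c/d$ and $|U|\le2$, and let $w,w'\notin U$ be distinct. We trade between $w$ and $w'$ while keeping all edges at $U$ fixed.

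The sets $N(w)\setminus(N[w']\cup U)$ and $N(w')\setminus(N[w]\cup U)$ differ in size by at most two. Let $S'$ be their union, and put $b'_v=A_{wv}-A_{w'v}$ for $v\in S'$. Choose a uniform maximum matching between the two sets. Let $\mathcal F'$ record everything except the orientations of its pairs.

Under $\mathbb P$ these orientations are again conditionally independent uniform signs. The count $T$ is a polynomial of degree at most two in at most $d$ signs, and its nonconstant coefficients are bounded. Its conditional standard deviation is therefore at most $Cd$. By hypercontractivity and Jensen's inequality, the conditional density of $\mathbb P_\beta$ is bounded in $L^2$. Hence, for every random variable $X$,
$$\mathbb E_\beta[\,|X|\mid\mathcal F']\le C\,\mathbb E[X^2\mid\mathcal F']^{1/2}. \tag{5.7}$$

Let $B\subset[n]\setminus U$ be $\mathcal G_U$-measurable with $1\le|B|\le2d$, and put $r=a\mathbf 1_B$. Then
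$$r_w-r_{w'}=\sum_{v\in B\cap S'}b'_v+O(|a_{ww'}|).$$
The sum has conditional $L^4$ norm at most $C|B\cap S'|^{1/2}$. By (5.7) and (5.2), $\mathbb E_\beta[(r_w-r_{w'})^2\mid\mathcal G_U]\le Cp|B|$. Since $\mathbf 1^\top r=0$, the average of $r_{w'}$ over $w'\notin U$ is $O(|B|/n)$. Therefore
$$\mathbb E_\beta\big[(a\mathbf 1_B)_w^2\mid\mathcal G_U\big]\le Cp|B|\qquad(w\notin U). \tag{5.8}$$

**Step 4: part (b).** We have $\gamma_{uw}=(a\mathbf 1_{N(u)})_w+pa_{uw}$. So (5.8) with $U=\{u\}$ gives $\mathbb E_\beta(\gamma_{uw}^2+\hat\gamma_{uw}^2)\le Cpd$, and hence $\mathbb E_\beta Z\le Cnd^2$.

By (5.5) and Cauchy–Schwarz,
$$|\Theta|+\Big(\frac{K_0}h\Big)^2\le\frac Ch\Big(\|a_S\|_F^2+\sum_{w\in S}\big((r_w^+)^2+(r_w^-)^2\big)\Big).$$
This also holds when $h=1$. By (5.2) and (5.8) with $U=\{u,u'\}$, the right side has $\mathbb P_\beta$-expectation at most $Cpd$. The bounds on $R_1$ and $R_2$ now follow from (5.4) and (5.6).

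For the traces, condition on $u,u'$, on $\mathcal G_{\{u,u'\}}$ and on the matching of $S_+$ with $S_-$. The matching carries no further information about the other edges. Apply Step 3 with $(w,w')=(v_k,w_k)$, and let $N_k=|S\cap S'|$. No vertex is left unmatched in this trade. By (5.2), $\mathbb E_\beta\sum_kN_k\le Cpd^2$.

For $l\ne k$ we have $J_{kl}=(b'_{v_l}-b'_{w_l})/2$, with $b'=0$ outside $S'$. The entries of $J$ outside row and column $k$ are $\mathcal F'$-measurable. Thus $(J^3)_{kk}$ is a quadratic form with bounded coefficients in at most $N_k$ signs, and its conditional $L^2$ norm is at most $CN_k$.

Likewise, for $l\ne k$, the entry $(J^2)_{kl}$ is a linear form with conditional $L^4$ norm at most $C\sqrt{N_k}$. Finally, $(J^2)_{kk}\le N_k\le2d$. Apply (5.7) and sum over $k$ and $l$ to obtain the last bound in (b). $\square$

### 5.3. Proof of Lemma 4.2

(a) For a standard normal vector $g$,
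$$\log\mathbb Ee^{\omega g^\top Jg/2}=-\tfrac12\log\det(I-\omega J)=\tfrac12\omega^2V+\tfrac16\omega^3\operatorname{tr}J^3+O(|\omega|^4\operatorname{tr}J^4).$$
Replace the signs by normal variables one at a time. At step $k$, write the quadratic form as $Q_k+x_kL_k$, where $Q_k$ and $L_k$ do not involve the $k$th variable $x_k$. The generating function changes by
$$\mathbb E\big[e^{\omega Q_k}\big(\cosh(\omega L_k)-e^{\omega^2L_k^2/2}\big)\big]=O\big(|\omega|^4(J^2)_{kk}^2\big).$$
Here we used $|\cosh s-e^{s^2/2}|\le|s|^4e^{|s|^2/2}$, Hölder's inequality and hypercontractivity.

The total change is $O(|\omega|^4\operatorname{tr}J^4)$. Both generating functions lie within $1/2$ of $1$, so the displayed expansion also holds for $\Lambda$. After decreasing $c$, Cauchy's estimate on the circle of radius $|\omega|$ about $\omega$ gives (a).

(b) We use the Gaussian representation of Bauerschmidt and Bodineau (2019). We may assume $\eta>0$. Let $K=\beta J+2\eta I$, so that $\eta I\preceq K\preceq3\eta I$. For $y\in\mathbb R^h$, consider the joint law of $(\varphi,\varepsilon)\in\mathbb R^h\times\{\pm1\}^h$ with density proportional to
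$$\exp\big(-\tfrac12\varphi^\top K^{-1}\varphi+(\varphi+y)^\top\varepsilon\big).$$
The marginal law of $\varepsilon$ is proportional to $e^{\beta Q+y^\top\varepsilon}$. Given $\varphi$, the signs are independent with means $\tanh(\varphi_i+y_i)$.

The negative log-density of $\varphi$ has Hessian at least $K^{-1}-I\succeq(5\eta)^{-1}I$. The Brascamp–Lieb inequality then gives $\operatorname{Var}f(\varphi)\le5\eta\,\mathbb E|\nabla f(\varphi)|^2$. Consequently
$$\operatorname{Var}(x^\top\varepsilon)=\sum_ix_i^2\,\mathbb E\big[1-\tanh^2(\varphi_i+y_i)\big]+O(\eta)|x|^2 .$$
This is at most $2|x|^2$ for every $y$, so $x^\top\varepsilon$ is sub-Gaussian at $y=0$. At $y=0$, symmetry gives $\mathbb E\varphi_i=0$ and hence $\mathbb E\varphi_i^2\le5\eta$. Thus
$$\mathbb E_\beta(x^\top\varepsilon)^2=(1+O(\eta))|x|^2,\qquad \mathbb E_\beta(x^\top\varepsilon)^4\le C|x|^4 .$$
Conditioning on all signs but one gives
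$$\Lambda'(\beta)=\tfrac12\sum_k\mathbb E_\beta\big[(J\varepsilon)_k\tanh(\beta(J\varepsilon)_k)\big].$$
The claim follows from $\tanh s=s+O(|s|^3)$ and $\beta^2(J^2)_{kk}\le\eta^2$. $\square$

### 5.4. A bound for the large eigenvalues

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $a$.

**Lemma 5.1.** *Assume (2.1). For large $n$ and all $y>0$,*
$$\mathbb P\Big(\sum_{|\alpha_i|\ge d^{3/5}}\alpha_i^2\ge y\Big)\le3e^{-cy}.$$

*Proof.* Let $s=d^{3/5}/2$. Define an odd function $g$ and an even convex function $\phi$ by
$$g'(x)=\min\{1,e^{(|x|-s)/\sqrt d}\},\qquad \phi(x)=\int_0^xg .$$
By (2.1), $e^{-s/(2\sqrt d)}$ is smaller than every power of $1/n$. Direct integration gives
$$\sqrt d\,g'\le|g|+n^{-9},\qquad \phi\le g^2+\sqrt d\,|g|,\qquad xg(x)\ge\tfrac12g(x)^2+\tfrac s4|g(x)|-n^{-9}. \tag{5.9}$$
Also $\phi(x)\ge x^2/8$ for $|x|\ge2s$. It therefore suffices to prove $\mathbb Ee^{c\Psi}\le e$, where $\Psi=\operatorname{tr}\phi(a)$.

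Choose distinct vertices $u,v,x,y$ uniformly, and put
$$\chi=A_{uv}A_{xy}(1-A_{ux})(1-A_{vy})-(1-A_{uv})(1-A_{xy})A_{ux}A_{vy}.$$
If $\chi\ne0$, toggle the four pairs $uv,xy,ux,vy$. This gives an exchangeable pair $(a,a')$. Write $\Xi=a-a'$, $\Delta=\Psi-\Psi'$, and
$$U=\operatorname{tr}\Xi g(a),\qquad B=\operatorname{tr}\Xi\big(g(a)-g(a')\big),\qquad D=U-B/2 .$$
The variable $D$ is antisymmetric. By convexity, $U-B\le\Delta\le U$.

The next estimate is a mean value trace inequality, as in Mackey et al. (2014). For orthonormal eigenvectors $\psi_i$ of $a$ and $\psi_j'$ of $a'$,
$$B=\sum_{i,j}(\alpha_i-\alpha_j')\big(g(\alpha_i)-g(\alpha_j')\big)\langle\psi_i,\psi_j'\rangle^2 .$$
Since $g'\le1$, and $g'$ is nondecreasing in $|x|$,
$$0\le B\le\|\Xi\|_F^2\le8,\qquad B\le B_1+B_1',$$
where $B_1=\operatorname{tr}\Xi^2g'(a)$ and $B_1'=\operatorname{tr}\Xi^2g'(a')$.

Let $\widetilde{\mathbb E}$ denote expectation tilted by $e^{\beta\Psi}$, where $0\le\beta\le1$. Antisymmetry gives $\widetilde{\mathbb E}D=\widetilde{\mathbb E}[D\tanh(\beta\Delta/2)]$. Hence $\widetilde{\mathbb E}U\le\beta\widetilde{\mathbb E}U^2+C\widetilde{\mathbb E}B$.

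By exchangeability, $\widetilde{\mathbb E}[B_1';\beta\Delta\le1]\le e\,\widetilde{\mathbb E}B_1$. On $\{\beta\Delta>1\}$ we have $B\le8\beta^2U^2$. Therefore
$$\widetilde{\mathbb E}U\le C\beta\,\widetilde{\mathbb E}U^2+C\,\widetilde{\mathbb E}B_1. \tag{5.10}$$

We now fix the graph and sum over all $(u,v,x,y)$. Each pair is toggled by $O(nd)$ tuples, and each vertex lies in $O(nd^2)$ tuples with $\chi\ne0$. Thus, using (5.9),
$$\sum U^2\le Cnd\,\|g(a)\|_F^2,\qquad \sum B_1\le Cnd^2\operatorname{tr}g'(a)\le Cnd^{3/2}\|g(a)\|_1+1 .$$

To compute $\sum U$, expand
$$\chi=pq(a_{uv}+a_{xy}-a_{ux}-a_{vy})+(q-p)(a_{uv}a_{xy}-a_{ux}a_{vy})-a_{uv}a_{xy}(a_{ux}+a_{vy})+a_{ux}a_{vy}(a_{uv}+a_{xy}).$$
Proposition 2.1 then yields, for $u\ne v$,
$$\sum_{x,y}\chi=(n-2)\nu a_{uv}+(a^3)_{uv}+(q-p+a_{uv})\gamma_{uv}+(q-p)a_{uv}^2 .$$
The matrix of these sums, with zero diagonal, differs from $(n-2)\nu a+a^3$ by a symmetric matrix whose absolute row sums are $O(d^2)$.

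By symmetry among the four pairs, $\sum U=8\sum_{u\ne v}g(a)_{uv}\sum_{x,y}\chi$. The cubic term is nonnegative, since $\operatorname{tr}a^3g(a)\ge0$. So (5.9) gives
$$\sum U\ge cnd\big(\|g(a)\|_F^2+s\|g(a)\|_1\big)-Cd^2\|g(a)\|_1-1 .$$

Insert the three sums into (5.10). Since $s/\sqrt d\to\infty$, for $0\le\beta\le c$ we obtain
$$\widetilde{\mathbb E}\big(\|g(a)\|_F^2+s\|g(a)\|_1\big)\le1 .$$
By (5.9), $\frac{d}{d\beta}\log\mathbb Ee^{\beta\Psi}=\widetilde{\mathbb E}\Psi\le1$ on this interval. Integration completes the proof. $\square$

### 5.5. Proof of Lemma 4.3

Let $a_1$ be the spectral part of $a$ with $|\alpha_i|\ge d^{3/5}$. On $\mathcal E$ we require $\|a_1\|_F^2\le m\ell$. By Lemma 5.1, this fails with probability at most $3e^{-cm\ell}$. It implies $\|a\|\le\sqrt{m\ell}$.

Lemma 4.2(b) now gives the last assertion of Lemma 4.3. It also gives the whole lemma when $p$ exceeds a fixed constant $p_0$, because $\ell$ is then bounded. We may therefore assume $p\le p_0$, with $p_0$ a sufficiently small absolute constant.

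**Step 1: exceptional neighbours.** Put $\theta=\ell^{-4}$ and $\rho(v)=(a_1^2)_{vv}\le d$. For $0\le j\le\log_2d$ define
$$L_j=\{v:2^j\le\rho(v)<2^{j+1}\},\qquad U_j=\{u:|N(u)\cap L_j|\ge\theta|L_j|\},$$
and let $X_u=\bigcup_{j:\,u\in U_j}(N(u)\cap L_j)$. Then
$$\sum_{v\in N(u)\setminus X_u}\rho(v)\le d+2\theta m\ell\le3\theta m\ell .$$
Hence the set $X=S\cap(X_u\cup X_{u'})$ satisfies
$$\|a_S-a_X\|\le2d^{3/5}+\sqrt{12\theta m\ell}\le C\sqrt m/\ell. \tag{5.11}$$

We claim that, except with probability $e^{-cm\ell}$,
$$\sum_u|X_u|\le m. \tag{5.12}$$
The left side counts the adjacent ordered pairs in the disjoint blocks $U_j\times L_j$. Blocks with a side smaller than $d^{1/4}$ contribute at most $Cd^{5/4}\log d\le m/2$.

Suppose that the other blocks contribute $k\ge m/2$; necessarily $k\le nd$. These blocks contain at most $k/\theta$ pairs, and their sides have total size at most $2k/(\theta d^{1/4})$. By (2.1), there are at most $e^k$ possible families of such blocks.

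Each such family must contain at least $\lceil k/10\rceil$ distinct edges of $G$. By (5.1), the total probability is at most
$$e^k(60p/\theta)^{k/10}\le e^{-k\ell/20}.$$
Summing over $k$ proves (5.12).

**Step 2: quadratic forms on small sets.** We claim that, except with probability $e^{-cm\ell}$,
$$|x^\top ax|\le k\sqrt m\quad\text{for all }x\in\{0,\pm1\}^n\text{ with }k:=|\operatorname{supp}x|\le2d. \tag{5.13}$$
There are at most $(2n+1)^{2d}=e^{o(m)}$ such vectors, so we fix one. We may assume $j:=k/\sqrt m>1$, since otherwise (5.13) is trivial.

Suppose first that $d<n^{3/4}$. Then $pj=o(1)$, and failure forces at least $jm/4$ edges inside $\operatorname{supp}x$. By (5.1), this has probability at most $(12pj)^{jm/4}\le(12p)^{m/4}$.

Suppose next that $d\ge n^{3/4}$. In the binomial random graph with edge probability $p$, Bennett's inequality bounds the failure probability by
$$2\exp\Big(-\frac{jm}4\log\Big(1+\frac1{pj}\Big)\Big)\le2e^{-m\ell/4}.$$
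It remains to check that this graph is $d$-regular with probability at least $n^{-n-2}=e^{-o(m)}$.

The most likely number of edges is $nd/2$. Among the at most $n^n$ degree sequences with that number of edges, the constant sequence has the most realizations. To see this, take two vertices whose degrees differ by at least two, and fix everything except the division of their non-common neighbours. Moving one unit of degree towards equality cannot decrease the binomial coefficient that counts these divisions. This proves (5.13).

**Step 3: the conditional generating function.** Let $\mathcal E$ also require (5.12) and (5.13), and fix $G\in\mathcal E$. In (4.1), split $a_S=a_X+(a_S-a_X)$, which gives $J=J^X+J^\circ$. Use the same superscripts for the associated $Q$, $V$ and $\Lambda$.

By (5.13), $|Q^X|\le\sqrt m\,|X|$ for every sign vector. Hence $|\Lambda(\beta)-\Lambda^\circ(\beta)|\le|\beta|\sqrt m\,|X|$ for all real $\beta$.

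By (5.11), $\|J^\circ\|\le C\sqrt m/\ell$. Let $\eta$ be a small multiple of $\delta$, and let $|\beta|\le c\eta\ell/\sqrt m$. By convexity, $\Lambda'(\beta)$ lies between the slopes of the chords of $\Lambda$ from $\beta$ to $(1\pm\eta)\beta$. Lemma 4.2(b), applied to $J^\circ$, therefore gives
$$\Lambda'(\beta)=(1+O(\eta))\beta V^\circ+O(\sqrt m\,|X|/\eta).$$
Since $\|J^X\|_F^2\le d|X|$, we have $|V-V^\circ|\le\eta V+Cd|X|/\eta$. Also $|\beta|d\le\sqrt m$. Thus
$$|\Lambda'(\beta)-\beta V|\le\delta|\beta|V+C\delta^{-1}\sqrt m\,(|X_u|+|X_{u'}|).$$
Average over $(u,u')$ and the matching, and apply (5.12). $\square$

### 5.6. Proof of Lemma 4.4

For distinct $u,u',w$, the trade between $u$ and $u'$ gives
$$\gamma_{uw}-\gamma_{u'w}=\sum_i\varepsilon_i(a_{v_iw}-a_{w_iw})+O(1).$$
The average of $\gamma_{u'w}$ over $u'\ne w$ is $O(1)$. By Hoeffding's inequality and (2.1), $\max|\gamma_{uw}|\le d^{3/5}$ with probability tending to one. Together with Lemma 5.1 and Theorem 2.1, this shows that
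$$\mathcal A=\{\|a\|\le d^{3/5},\ \max|\gamma_{uw}|\le d^{3/5},\ Y\ge0\}$$
has probability at least $1/3$.

Starting from $G\in\mathcal A$, we turn $[k]$ into a clique. Put $\eta=\sqrt{k/d}$, and visit the pairs $uv$ in $[k]$ in a fixed order. If $uv$ is absent, choose $(x,y)$ uniformly subject to the following conditions:

- $x$ and $y$ are distinct and lie outside $[k]$;
- each of them has been chosen fewer than $\eta k$ times;
- $ux,vy$ are edges and $xy$ is a non-edge of the current graph.

Then replace $ux,vy$ by $uv,xy$.

In the original graph, at most $pd^2+O(d^{8/5})$ pairs of $N(u)\times N(v)$ are adjacent. At most $k/\eta=o(d)$ vertices ever violate the second condition. The other restrictions and the earlier switchings exclude $O(kd)$ pairs. Thus there are always at least $d^2/3$ choices.

Each step can be reversed in at most $nd$ ways, unless it changed nothing. The final graph $G^*$ therefore satisfies, for every set $\mathcal B$ of graphs,
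$$\mathbb P(G\in\mathcal A,\ G^*\in\mathcal B)\le(1+3n/d)^{k^2/2}\,\mathbb P(G\in\mathcal B)\le p^{-2k^2}\,\mathbb P(G\in\mathcal B). \tag{5.14}$$
This proves the first assertion.

For the second, let $\Xi=a^*-a$. Its entries lie in $\{0,\pm1\}$, and at most $4k^2$ of them are nonzero. On $[k]\times[k]$ it equals $q(\mathbf 1\mathbf 1^\top-I)-a_{[k]}$. By the second condition on $(x,y)$, the rest of $\Xi$ has operator norm $O(\sqrt\eta\,k)$. Hence $\operatorname{tr}\Xi^3=(q^3+o(1))k^3$.

On $\mathcal A$, both $\operatorname{tr}a^2\Xi$ and $\operatorname{tr}a\Xi^2$ are $O(d^{3/5}k^2)=o(k^3)$. By Proposition 2.1,
$$Y(G^*)\ge(q^3/6-o(1))k^3\ge k^3/50 .$$
An application of (5.14) completes the proof. $\square$

## References

Alvarado, J. D., de Oliveira, L. G. and Griffiths, S. (2025). Moderate deviations of triangle counts in sparse Erdős–Rényi random graphs $G(n,m)$ and $G(n,p)$. *Probab. Theory Related Fields*.

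Basak, A. and Karmakar, S. (2026). Upper tail large deviations of regular subgraph counts in sparse random regular graphs. arXiv:2610.31590.

Bauerschmidt, R. and Bodineau, T. (2019). A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* 276.

Bhattacharya, S. and Dembo, A. (2021). Upper tail for homomorphism counts in constrained sparse random graphs. *Random Structures Algorithms* 59.

Bollobás, B. (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. *European J. Combin.* 1.

Carstens, C. J., Berger, A. and Strona, G. (2018). A unifying framework for fast randomization of ecological networks with fixed (node) degrees. *MethodsX* 5.

Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* 138.

Chen, L. H. Y., Fang, X. and Shao, Q.-M. (2013). From Stein identities to moderate deviations. *Ann. Probab.* 41.

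Cook, N. A. (2017). On the singularity of adjacency matrices for random regular digraphs. *Probab. Theory Related Fields* 167.

Gao, P. (2020). Triangles and subgraph probabilities in random regular graphs. arXiv:2012.01492.

Gao, Z. and Wormald, N. C. (2008). Distribution of subgraphs of random regular graphs. *Random Structures Algorithms* 32.

Goldschmidt, C., Griffiths, S. and Scott, A. (2020). Moderate deviations of subgraph counts in the Erdős–Rényi random graphs $G(n,m)$ and $G(n,p)$. *Trans. Amer. Math. Soc.* 373.

Gunby, B. (2020). Upper tails of subgraph counts in sparse regular graphs. arXiv:2010.00658.

Harel, M., Mousset, F. and Samotij, W. (2022). Upper tails via high moments and entropic stability. *Duke Math. J.* 171.

Johnson, T. (2015). Exchangeable pairs, switchings, and random regular graphs. *Electron. J. Combin.* 22.

Liu, S.-H., Shao, Q.-M. and Xu, J.-Y. (2026). Cramér-type moderate deviation for double index permutation statistics. arXiv:2603.25459.

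Mackey, L., Jordan, M. I., Chen, R. Y., Farrell, B. and Tropp, J. A. (2014). Matrix concentration inequalities via the method of exchangeable pairs. *Ann. Probab.* 42.

McKay, B. D. (2010). Subgraphs of random graphs with specified degrees. *Proceedings of the International Congress of Mathematicians*, Vol. IV.

McKay, B. D., Wormald, N. C. and Wysocka, B. (2004). Short cycles in random regular graphs. *Electron. J. Combin.* 11.

Neeman, J., Radin, C. and Sadun, L. (2023). Moderate deviations in cycle count. *Random Structures Algorithms* 63.

Plachky, D. and Steinebach, J. (1975). A theorem about probabilities of large deviations with an application to queuing theory. *Period. Math. Hungar.* 6.

Sah, A. and Sawhney, M. (2022). Subgraph distributions in dense random regular graphs. arXiv:2209.00734.

Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. *Proc. Sixth Berkeley Symp.*, Vol. II.

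Tikhomirov, A. N. (1980). On the rate of convergence in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* 25.

Wormald, N. C. (1981). The asymptotic distribution of short cycles in random regular graphs. *J. Combin. Theory Ser. B* 31.

Zhang, Z.-S. (2023). Cramér-type moderate deviation of normal approximation for unbounded exchangeable pairs. *Bernoulli* 29.
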